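\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Qlb}{\overline{\mathbb{Q}}_\ell}
\newcommand{\GalQ}{\mathrm{Gal}_{\mathbb{Q}}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Gbf}{\mathbf{G}}
\newcommand{\Hbf}{\mathbf{H}}
\newcommand{\Lbf}{\mathbf{L}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\Nbf}{\mathbf{N}}
\newcommand{\Pbf}{\mathbf{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\GSpin}{\mathrm{GSpin}}
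\newcommand{\spin}{\mathrm{spin}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pf}{Pf}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{theointro}{Theorem}
\numberwithin{equation}{subsection}

\begin{document}

\title{A short proof of the formula for the Euler characteristic of \(\ell\)-adic local systems on \(\Acal_n\)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a simpler proof of Taïbi's formula for the Euler characteristic of automorphic \(\ell\)-adic local systems on \(\Acal_n\), with its Galois and Hecke actions, in every genus and weight.
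The \(\GSpin\)-valued Galois representations in the formula are obtained from the connectedness of monodromy groups in conductor one, without lifting theorems or eigenvarieties.
Compactly supported cohomology is recovered from intersection cohomology by cutting an ordered product in two.
This product comes from a Pfaffian formula for the Euler characteristic of \(\GL_h\), which replaces Franke's filtration.
We also remove the regularity hypothesis in Taïbi's local-global compatibility theorem for \(\SO_{4m}\).
\end{abstract}

\tableofcontents

\section{Introduction}

Let \(\Acal_n\) be the moduli stack of principally polarized abelian varieties of dimension \(n\).
Fix a prime \(\ell\) and an identification \(\mathbb{C} \simeq \Qlb\).
The irreducible representation \(V_\lambda\) of \(\GSp_{2n}\) with highest weight \(\lambda\) defines an \(\ell\)-adic local system \(\Fcal(V_\lambda)\) on \(\Acal_n\).
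Taïbi \cite{Tai25} has computed
\[ \sum_i (-1)^i \, [H^i_c(\Acal_{n,\overline{\Q}}, \Fcal(V_\lambda))], \]
as a virtual representation of \(\GalQ\) and of the unramified Hecke algebra, in terms of spin Galois representations.
His formula is the conjunction of Theorems \ref{thm:Hc} and \ref{thm:IH} below.
Our goal is to give a short proof of both, using no result of \cite{Tai25}.

\subsection{Compactly supported cohomology}

The first half of the formula holds in arbitrary level.
Let \(e_c(n,\lambda)\) be the compactly supported Euler characteristic of \(\Fcal(V_\lambda)\) on the tower of Siegel modular varieties of genus \(n\).
Let \(e_\IH(n,\lambda)\) be its analogue for the intersection cohomology of the minimal compactifications.
Both are virtual admissible representations of \(\GSp_{2n}(\A_f) \times \GalQ\).
Throughout, two virtual representations are identified when they have the same traces.

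For \(h \in \{1,2\}\) and a dominant weight \(\mu\) of \(\GL_h\), let \(e_{(2)}(\mu)\) be the Euler characteristic of the \((\mathfrak{sl}_h, \mathrm{O}(h))\)-cohomology of the discrete automorphic spectrum of \(\GL_h\) with coefficients in \(V_\mu\).
It is made of Hecke characters and elliptic cusp forms.
We extend the notation multiplicatively to \(\GL_1^a \times \GL_2^b\).
For \(h = a+2b \leq n\) let \(\Pbf_{a,b}\) be the standard parabolic subgroup with Levi factor \(\GL_1^a \times \GL_2^b \times \GSp_{2(n-h)}\).
Let \(W(a,b,n)\) be the set of signed permutations \(w\) for which \(x = w(n,\dots,1)\) satisfies
\begin{gather*}
x_1 > \dots > x_a > 0, \qquad x_{a+1} > x_{a+3} > \dots > x_{h-1}, \\
x_{a+2i-1} > |x_{a+2i}| \quad (1 \leq i \leq b), \qquad x_{h+1} > \dots > x_n > 0.
\end{gather*}

\begin{theointro}[{\cite[Theorem 8.3.1]{Tai25}}] \label{thm:Hc}
For every \(n\) and every dominant \(\lambda\), the Euler characteristic \(e_c(n,\lambda)\) equals
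\[ \sum_{\substack{a+2b \leq n \\ w \in W(a,b,n)}} (-1)^{a+b} \sgn(w) \ind_{\Pbf_{a,b}(\A_f)}^{\GSp_{2n}(\A_f)} \Big( e_{(2)}((w \cdot \lambda)_{\mathrm{lin}}) \otimes e_\IH(n-a-2b, (w \cdot \lambda)_{\mathrm{her}}) \Big). \]
\end{theointro}

Here \(\ind\) is unnormalized induction, and the subscripts denote the components on the general linear factors and on the symplectic factor.

\subsection{Intersection cohomology and spin Galois representations}

By the Iwasawa decomposition, Theorem \ref{thm:Hc} reduces the problem to intersection cohomology in level one.
This vanishes unless \(-1\) acts trivially on \(V_\lambda\).
After a twist by a power of the similitude character we may therefore assume that \(V_\lambda\) is a representation of \(\PGSp_{2n}\).

The answer is a sum over the set \(\Psi(\Sp_{2n},\tau)\) of level one parameters \(\psi = \psi_0 \oplus \dots \oplus \psi_r\) with infinitesimal character \(\tau = \lambda+\rho\).
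Each \(\psi_i = \pi_i[d_i]\) is simple, and only \(\psi_0\) has odd dimension.
For a parameter of dimension \(2k+1\) (resp.\ \(4m\)) put \(v(\psi) = k(k+1)/2\) (resp.\ \(m\)).
Section \ref{sec:spectral} defines explicit signs \(u_i(\psi)\) and a family \(c(\psi) = (c_p(\psi))_p\) of semisimple classes in the spin group, that is, a character of the Hecke algebra.

\begin{theointro}[{\cite[Theorems 4.7.2 and 7.1.3]{Tai25}}] \label{thm:IH}
The semisimplification of \(\IH^\bullet(\Acal_n^*, V_\lambda) \otimes \Qlb\) is \(\bigoplus_{\psi \in \Psi(\Sp_{2n},\tau)} \sigma_\psi \otimes c(\psi)\), where
\[ \sigma_\psi = \chi_\ell^{(\sum_i v(\psi_i) - v(\psi))/2} \otimes (\spin \circ \rho_{\psi_0}) \otimes \bigotimes_{i=1}^r (\spin^{u_i(\psi)} \circ \rho_{\psi_i}). \]
In the Euler characteristic, the term indexed by \(\psi\) has the sign
\[ \eta(\psi) = (-1)^{n(n+1)/2 + (d_0^2-1)/8} \prod_{i=1}^r u_i(\psi)^{d_i-1}. \]
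\end{theointro}

The morphisms \(\rho_{\psi_i}\) are those of the next theorem.
Call a simple parameter \(\pi[d]\) \emph{bad} if it has dimension \(4m\) with \(m>1\), both \(m\) and \(d\) are odd, and its infinitesimal character \(w_1 > \dots > w_{2m} > 0\) satisfies \(w_{2i-1} = w_{2i}+1\) for all \(i\).

\begin{theointro} \label{thm:Gal}
Let \(\psi\) be a simple parameter of dimension \(N\).
\begin{enumerate}
\item Up to conjugation there is a unique continuous semisimple \(\rho_\psi: \GalQ \to \GSpin_N(\Qlb)\), unramified outside \(\ell\) and crystalline at \(\ell\), such that for every \(p \neq \ell\) the element \(\rho_\psi(\Frob_p)^{\mathrm{ss}}\) is conjugate to \(\pm p^{v(\psi)/2} c_p(\psi)\).
\item If \(\psi\) is not bad, the sign may be taken to be \(+\) for every \(p \neq \ell\).
\end{enumerate}
\end{theointro}

Only the first part is needed for Theorem \ref{thm:IH}.
It gives local-global compatibility in \(\SO_{4m}\), and not merely in \(\mathrm{O}_{4m}\), for all simple parameters; the bad ones are excluded in \cite[Theorem 6]{Tai25}.
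We prove the second part in the last section, so as to recover Theorems 2, 5 and 6 of \cite{Tai25} as well.
For bad \(\psi\) we do not determine the sign at every prime.
We do not repeat the computations of \cite[\S 9]{Tai25} that specialize the formula to small genus.

\subsection{Comparison with earlier work}

We share the main inputs of \cite{Tai25}: Arthur's classification, the stable trace formula, Morel's theorems, and the Galois representations attached to self-dual cuspidal representations.
We know of no other proof of the formula; it is applied in \cite{CPT}.
The route from these inputs to the formula changes in three places.

\begin{enumerate}
\item \emph{Galois representations.}
In \cite[\S\S 5--6]{Tai25} the morphisms \(\rho_\psi\) come from lifting theorems of Patrikis and Conrad.
The outer automorphism of \(\SO_{4m}\) is handled there by three nested \(\ell\)-adic families, a large image theorem and equidistribution of Hecke eigenvalues.
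We replace all of this by Proposition \ref{pro:rho}, which treats odd and even dimensions together.
Its point is that a connected monodromy group is not a finite union of proper closed subsets.
This principle is familiar (see e.g.\ \cite{Raj}), and connectedness in conductor one is the Galois counterpart of \cite[Appendix B]{CR}.
The idea of comparing the standard representation with a (half-)spin representation found in cohomology is from \cite{KS} and \cite{Tai25}.

\item \emph{The boundary.}
In \cite[\S 8]{Tai25}, Theorem \ref{thm:Hc} is deduced from Franke's filtration and his proof of Borel's conjecture \cite{Fra}, followed by several rounds of cancellation.
We use the topological trace formula \cite{GKM}, on which Morel's work already rests, to write the Euler characteristics of all the \(\GL_h\) as one ordered product.
Weight truncation then simply cuts this product in two.
The Pfaffian identity involved is de Bruijn's \cite{dB}, used as for real random matrices \cite{Sin}, and ordering by slopes is modelled on Harder--Narasimhan recursions \cite{Rei}.
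Related sums over matchings occur in \cite{Mor11,EMR}, and Euler characteristics of \(\GL_h(\Z)\) without Hecke action are computed in \cite{Hor}.

\item \emph{The spectral side.}
Sections \ref{sec:spectral} and \ref{sec:IH} follow the strategy of Kottwitz \cite{Kot} and Taïbi.
In particular, the use of a discrete series of multiplicity zero to identify endoscopic Satake parameters is Taïbi's.
We merge his two inductions into one, and avoid restricting general \((\mathfrak{g},K)\)-modules along isogenies.
\end{enumerate}

\subsection{Disclaimer}

Theorems \ref{thm:IH} and \ref{thm:Gal} depend on \cite{Art13}, and hence on the weighted fundamental lemmas assumed there (see \cite{AGIKMS}), exactly as their counterparts in \cite{Tai25} do.
Theorem \ref{thm:Hc} does not.

\section{Notations and conventions}

\subsection{Galois representations}

Frobenius elements are geometric, so the cyclotomic character satisfies \(\chi_\ell(\Frob_p) = p^{-1}\).
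Galois representations are continuous, with coefficients in \(\Qlb\).
One has \emph{conductor one} if it is unramified outside \(\ell\) and crystalline at \(\ell\).
This property is stable under sums, tensor products, duals and subquotients.

\subsection{Spin groups} \label{sec:spin}

Let \(N\) be odd or divisible by \(4\), and \(k = \lfloor N/2 \rfloor\).
The maximal torus of \(\Spin_N\) consists of the \((z_1,\dots,z_k;s)\) with \(s^2 = \prod z_i\).
The weights of \(\spin\) are the \(s \prod_{i \in I} z_i^{-1}\) for \(I \subset \{1,\dots,k\}\).
For even \(N\), the subsets of even (resp.\ odd) size give \(\spin^+\) (resp.\ \(\spin^-\)).
These two are exchanged by the automorphism \(\theta\) coming from \(\mathrm{O}_N \smallsetminus \SO_N\).
We write \(t\) and \(t^\pm\) for the characters of \(\spin\) and \(\spin^\pm\).
A semisimple class is determined by its characteristic polynomial in \(\Std\) together with \(t\) if \(N\) is odd, and with \(t^+\) and \(t^-\) if \(N\) is even.

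The scalars of \(\GSpin_N\) act by homotheties on \(\spin\).
The projection and the spinor norm give a double cover \(\GSpin_N \to \SO_N \times \GL_1\).
If \(N = \sum N_i\) with at most one \(N_i\) odd, we use the morphism \(\prod \Spin_{N_i} \to \Spin_N\) that concatenates the coordinates \(z\) and multiplies the coordinates \(s\).

\subsection{Weights}

The weight \(\lambda = (\lambda_1,\dots,\lambda_n;m)\) of \(\GSp_{2n}\) sends \(\mathrm{diag}(st_1,\dots,st_n,t_n^{-1},\dots,t_1^{-1})\) to \(s^m \prod t_i^{\lambda_i}\).
On the Levi subgroup \(\GL_h \times \GSp_{2(n-h)}\) its components are \(\lambda_{\mathrm{lin}} = (\lambda_1,\dots,\lambda_h)\) and \(\lambda_{\mathrm{her}} = (\lambda_{h+1},\dots,\lambda_n;m)\).
We call \(x_i = \lambda_i + n+1-i\) the \emph{coordinates} of \(\lambda\).
The dot action \(w \cdot \lambda = w(\lambda+\rho)-\rho\) acts on them by signed permutations.

\section{The spectral side} \label{sec:spectral}

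\subsection{Parameters and multiplicities}

Let \(\pi\) be a self-dual cuspidal representation of \(\PGL_k\) over \(\Q\) of level one, and let \(d \geq 1\).
We call \(\pi[d]\) a \emph{simple parameter} of dimension \(kd\) if the numbers \(w + \frac{d-1}{2} - j\) are distinct integers, where \(w\) runs over the eigenvalues of the infinitesimal character of \(\pi\) and \(0 \leq j < d\).
Let \(\tau(\pi[d])\) be the set of those that are positive.
The dimension is odd or divisible by \(4\) \cite[\S 3]{CR}.
The \emph{standard class} of \(\pi[d]\) at \(p\) is \(c(\pi_p) \otimes \mathrm{diag}(p^{(d-1)/2},\dots,p^{(1-d)/2})\).

Let \(\Gbf\) be the split group \(\Sp_{2n}\) or \(\SO_{4m}\), and let \(\tau = (\tau_1 > \tau_2 > \cdots)\) consist of \(n\), resp.\ \(2m\), positive integers.
Let \(\Psi(\Gbf,\tau)\) be the set of formal sums \(\psi = \bigoplus \psi_i\) of simple parameters \(\psi_i = \pi_i[d_i]\) with \(\tau = \bigsqcup \tau(\psi_i)\), having exactly one term \(\psi_0\) of odd dimension in the symplectic case and none in the orthogonal case.
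Write \(|\psi|\) for the number of terms and \(J_i = \{ j : \tau_j \in \tau(\psi_i) \}\).
One checks that \(v(\psi) \equiv \sum v(\psi_i) \bmod 2\).
By \cite{JS}, \(\psi\) is determined by almost all of its standard classes.

Put \(\epsilon_{ij} = \epsilon(1/2, \pi_i \times \pi_j)^{\min(d_i,d_j)}\).
We recall its value from \cite[\S 3]{CR}.
It is \(1\) if \(d_i \equiv d_j \bmod 2\).
If \(d_i\) is odd and \(d_j\) is even, then
\begin{equation} \label{eq:root}
\epsilon(1/2, \pi_i \times \pi_j) = (-1)^{\#\{(w,w') \,:\, w > w' > 0\}} \, \epsilon(1/2,\pi_j)^{\dim \psi_i},
\end{equation}
where \(w\) and \(w'\) run over the eigenvalues of the infinitesimal characters of \(\pi_i\) and \(\pi_j\).

For a set \(J\) of indices of even size, let \(s_J = (z;1)\) be the element of the spin group with \(z_j = -1\) for \(j \in J\) and \(z_j = 1\) otherwise.
We call its class modulo the centre a \emph{sign vector}; for \(\SO_{4m}\) this identifies \(J\) with its complement.
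Arthur's group \(\Scal_\psi\) is generated by the \(s_{J_i}\) for \(i \neq 0\) and has order \(2^{|\psi|-1}\).
His character is given by \(\epsilon_\psi(s_{J_i}) = \prod_{j \neq i} \epsilon_{ij}\).
In the symplectic case we put
\[ u_i(\psi) = (-1)^{|J_i \cap 2\Z|} \, \epsilon_\psi(s_{J_i}). \]
For simple \(\psi = \pi[d]\), let \(\kappa(\psi)\) be \((-1)^{(d^2-1)/8}\) in odd dimension and \((-1)^{m(d-1)}\) in dimension \(4m\).
In general let \(\kappa(\psi) = \prod_i \kappa(\psi_i) \prod_{i<j} \epsilon_{ij}\).

Let \(\delta\) be a discrete series representation of \(\Gbf(\R)\) with infinitesimal character \(\tau\), and \(f_\delta\) a pseudo-coefficient.
With the Whittaker normalization, Shelstad's pairing is
\begin{equation} \label{eq:pairing}
\langle s_J, \delta \rangle = (-1)^{|J \cap A| + |J \cap 2\Z|}
\end{equation}
for a set \(A\) of indices depending on \(\delta\) \cite[\S 4.2.1]{Tai17}.
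For \(\Sp_{2n}\) every \(A\) occurs, and \(A = \emptyset\) for the holomorphic discrete series.
For \(\SO_{4m}\) every \(A\) of size \(m\) occurs.
In both cases, each non-trivial sign vector pairs to \(+1\) with some \(\delta\) and to \(-1\) with another.

\begin{theo}[Arthur; Adams--Johnson; Arancibia--Moeglin--Renard] \label{thm:Arthur}
The part of \(L^2_{\mathrm{disc}}(\Gbf(\Z) \backslash \Gbf(\R))\) with infinitesimal character \(\tau\) decomposes according to standard classes as \(\bigoplus_{\psi \in \Psi(\Gbf,\tau)} L_\psi\).
If \(\langle \cdot,\delta \rangle|_{\Scal_\psi} \neq \epsilon_\psi\), then \(f_\delta\) has trace zero in every irreducible constituent of \(L_\psi\).
Otherwise it has non-zero trace in exactly one, which occurs once.
For simple \(\psi\) this trace is \(\kappa(\psi)\).
\end{theo}

This is \cite[Theorem 1.5.2]{Art13} in level one, with the real packets identified by \cite{AMR} with those of \cite{AJ}.
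For \(\SO_{4m}\), Arthur's multiplicity \(2\) is shared equally between \(\tau\) and \(\theta(\tau) \neq \tau\), because the outer automorphism exchanges them.
The traces of \(f_\delta\) on these packets are computed in \cite[\S 9]{Kot}; see also \cite[\S 4.2.2]{Tai17} and \cite[\S 3.2]{Tai19}.
For simple \(\psi\) the trace is \((-1)^{q(\Lbf)}\), where \(q(\Lbf)\) is half the dimension of the symmetric space of \(\Lbf\).
Here \(\Lbf\) is a product of \(\lfloor k/2 \rfloor\) quasi-split unitary groups in \(d\) variables, times \(\Sp_{d-1}\) if \(k\) is odd.
These factors contribute \(\lfloor d^2/4 \rfloor\) and \((d^2-1)/8\) respectively, which gives \(\kappa(\psi)\).

\subsection{Stabilization and isogenies}

Let \(\Hbf\) be a quotient of a product \(\prod \Gbf_k\) of groups as above by a central subgroup, and let \(\tau\) be a tuple of infinitesimal characters as above.
Call \(\tau\) \emph{algebraic} for \(\Hbf\) if \(\tau - \rho\) is a weight of \(\Hbf\).
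For a tuple \(s\) of sign vectors, let \(\Hbf_s\) be the split group dual to the connected centralizer of \(s\).
It is a group of the same kind, and \(\tau\) is algebraic for \(\Hbf_s\) if and only if it is so for \(\Hbf\).

For \(f\) in the unramified Hecke algebra, let \(I^\Hbf_\delta(f)\) be the trace of \(f_\delta \otimes f\) on the discrete spectrum.
Let \(S^\Hbf_\tau(f)\) be the value at \(f_\delta \otimes f\) of Arthur's stable distribution, which does not depend on \(\delta\).
Both are defined to be zero if \(\tau\) is not algebraic.
We view them as finite linear combinations of symbols \([c]\), where \(c\) is a family of semisimple classes in the dual group.
Such combinations are pushed forward along morphisms of dual groups without change of notation.

The stable trace formula \cite{ArtSTF} reads
\begin{equation} \label{eq:STF}
I^\Hbf_\delta = \sum_s \iota_s \langle s,\delta \rangle S^{\Hbf_s}_\tau, \qquad \iota_s = 2^{-\#\{k \,:\, s_k \neq 1\}}.
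\end{equation}
Indeed, since \(\tau\) is regular, only the discrete spectrum contributes to the left side \cite{Art89}.
By the fundamental lemma only everywhere unramified endoscopic data contribute to the right side, and these are split by Minkowski's theorem.
By \cite{She}, \(f_\delta\) transfers to a sum of pseudo-coefficients weighted by \(\langle s,\delta \rangle\).
Pairs consisting of a split elliptic datum and a discrete real parameter above \(\tau\) are classified by the tuples \(s\), and have no outer automorphisms.
What remains of the usual coefficient is the ratio of Tamagawa numbers \(|Z(\widehat{\Hbf})|/|Z(\widehat{\Hbf}_s)| = \iota_s\).

\begin{lemm} \label{lem:isog}
The combination \(S^\Hbf_\tau\) is the push-forward of \(\bigotimes_k S^{\Gbf_{k,\ad}}_{\tau}\).
\end{lemm}
\begin{proof}
The map \(\Hbf(\Z) \backslash \Hbf(\R) \to \Hbf_\ad(\Z) \backslash \Hbf_\ad(\R)\) identifies the two level one discrete spectra, compatibly with \(\Hbf(\R)\) and with Hecke operators \cite[Proposition 4.4]{CR}.
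In particular the centre of \(\Hbf(\R)\) acts trivially on them, so \(I^\Hbf_\delta = 0\) unless \(\tau\) is algebraic for \(\Hbf_\ad\).
If it is, then \(\delta\) induces irreducibly to a discrete series \(\delta'\) of \(\Hbf_\ad(\R)\), which has the same pairing with sign vectors.
By Frobenius reciprocity the direct image of the measure \(f_\delta\) is a pseudo-coefficient of \(\delta'\).
In all cases, \(I^\Hbf_\delta\) is thus the push-forward of \(I^{\Hbf_\ad}_{\delta'} = \bigotimes_k I^{\Gbf_{k,\ad}}_{\delta'_k}\).

Now compare \eqref{eq:STF} for \(\Hbf\) with the product of the identities \eqref{eq:STF} for the \(\Gbf_{k,\ad}\).
The terms with \(s \neq 1\) agree by induction on the dimension, hence so do the terms with \(s=1\).
\end{proof}

\begin{prop} \label{pro:stable}
There is a unique way to attach to each simple parameter \(\psi\) of dimension \(N\) a family \(c(\psi)\) of semisimple classes in \(\Spin_N\), lifting its standard classes, so that the following holds.
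Define \(c(\bigoplus \psi_i)\) as the image of \((c(\psi_i))_i\).
Then for \(\Gbf = \Sp_{2n}\) or \(\SO_{4m}\),
\begin{equation} \label{eq:stable}
S^{\Gbf_\ad}_\tau = \sum_{\psi \in \Psi(\Gbf,\tau)} 2^{1-|\psi|} \kappa(\psi) \, [c(\psi)].
\end{equation}
Moreover \(I^{\Gbf_\ad}_{\delta'}\) is the sum of \(\kappa(\psi) [c(\psi)]\) over those \(\psi\) with \(\langle \cdot,\delta \rangle|_{\Scal_\psi} = \epsilon_\psi\).
\end{prop}
\begin{proof}
We argue by induction on the rank, starting with \(c([1]) = 1\) in rank zero.
If \(\tau\) is not algebraic for \(\Gbf_\ad\), then \(\Psi(\Gbf,\tau)\) is empty \cite[Remark 4.1.6]{Tai17} and both sides vanish.
Otherwise, sort the terms of \eqref{eq:STF} by their standard classes, and denote by a subscript the part belonging to \(\psi\).

Let \(s \neq 1\).
By Lemma \ref{lem:isog} and induction, \(s\) contributes to the \(\psi\)-part exactly when \(s \in \Scal_\psi\).
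In that case it splits \(\psi\) as \(\psi' \oplus \psi''\), and \(\kappa(\psi') \kappa(\psi'') = \epsilon_\psi(s) \kappa(\psi)\).
Therefore
\begin{equation} \label{eq:psipart}
(I_{\delta'})_\psi = (S_\tau)_\psi + \sum_{1 \neq s \in \Scal_\psi} \epsilon_\psi(s) \langle s,\delta \rangle \, 2^{1-|\psi|} \kappa(\psi) \, [c(\psi)].
\end{equation}

If \(\psi\) is simple, the sum is empty.
The constituent of \(L_\psi\) singled out by Theorem \ref{thm:Arthur} has a one-dimensional multiplicity space, on which the Hecke algebra of \(\Gbf_\ad\) acts by a character \(c\).
Thus \((S_\tau)_\psi = \kappa(\psi) [c]\), and we must and do put \(c(\psi) = c\).

If \(\psi\) is not simple, use \eqref{eq:pairing} to choose \(\delta\) with \(\langle \cdot,\delta \rangle|_{\Scal_\psi} \neq \epsilon_\psi\).
Then the left side of \eqref{eq:psipart} is zero and the signs in the sum add up to \(-1\).
This proves \eqref{eq:stable}.
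The last assertion now follows from \eqref{eq:psipart} for arbitrary \(\delta\).
\end{proof}

\section{Intersection cohomology of \(\Acal_n^*\)} \label{sec:IH}

\subsection{Good reduction} \label{sec:good}

Let \(j: \Acal_{n,M} \to \Acal_{n,M}^*\) be the minimal compactification in principal level \(M \geq 3\), and let \(p \nmid \ell M\).
On automorphic local systems, nearby cycles at \(p\) commute with \(j_!\), \(Rj_*\) and \(j_{!*}\) \cite[\S 4]{Str}.
So compactly supported, ordinary and intersection cohomology are unramified at \(p\) and may be computed over \(\overline{\mathbb{F}}_p\).

These identifications commute with \(\GSp_{2n}(\A_f^p)\).
Indeed, an element of this group acts through a finite map \(T\) between two levels, by the extension of the adjunction morphism \(\Fcal(V) \to T_* \Fcal(V)\).
The functor \(T_*\) commutes with nearby cycles and with the three extension functors.
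Finally, a morphism between two extensions of the same type is determined by its restriction to the open stratum.

Suppose now that \(\ell \nmid M\).
Up to shift and twist, \(\Fcal(V)\) is a summand of the relative cohomology of a power of the universal abelian scheme.
That power has a smooth proper compactification over \(\Z[1/M]\) mapping to \(\Acal_{n,M}^*\) \cite[Chapter VI]{FC}.
By the decomposition theorem, \(\IH^i(\Acal_{n,M}^*,V)\) is a Tate twist of a subquotient of the cohomology of this compactification, so it is crystalline \cite{Fal}.
Varying \(M\), we see that intersection cohomology in level one has conductor one.

\subsection{The Kottwitz--Morel formula}

Let \(\Gbf = \PGSp_{2n}\), \(q = n(n+1)/2\) and \(\tau = \lambda+\rho\).

\begin{theo}[{Morel \cite[Corollaire 5.3.3]{Mor11}, in level one}] \label{thm:Morel_stable}
Let \(p \neq \ell\), and let \(f\) be an unramified Hecke operator away from \(p\).
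For all large \(j\), the trace of \(\Frob_p^j f\) on the Euler characteristic of \(\IH^\bullet(\Acal_n^*,V_\lambda)\) is
\[ (-1)^q p^{jq/2} \sum_{|J| \text{ even}} \iota_{s_J} (-1)^{|J \cap 2\Z|} \, S_\tau^{\Gbf_{s_J}} \Big( c \mapsto t(s_J c_p^j) \, c(f) \Big). \]
\end{theo}

Here the test function is described by its Satake transform.
We indicate how this matches the published statement, whose stable distributions agree with Arthur's by \cite{Pen}.
In level one the central \(\GL_1\) may be divided out, because \(\A^\times = \Q^\times \R_{>0} \widehat{\Z}^\times\).
Endoscopic data with a real parameter are then counted as in \eqref{eq:STF}.
Kottwitz's function at \(p\) has Satake transform \(p^{jq/2} t(s_J c_p^j)\) \cite[\S 7]{Kot}.
His function at infinity has stable trace \((-1)^q \langle \mu, s_J \rangle\), where \(\mu\) is the Hodge cocharacter placed according to the generic discrete series \cite[Lemma 7.1]{Kot}, \cite{She}.
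All simple roots are then non-compact, so \(\mu = \pm \frac{1}{2}(1,-1,1,\dots)\) and \(\langle \mu,s_J \rangle = (-1)^{|J \cap 2\Z|}\).

\begin{prop} \label{pro:sigma}
The semisimplification of \(\IH^\bullet(\Acal_n^*,V_\lambda) \otimes \Qlb\) is \(\bigoplus_\psi \sigma^\IH_\psi \otimes c(\psi)\), where \(\sigma^\IH_\psi\) has conductor one and lies in degrees \(i\) with \((-1)^i = \eta(\psi)\).
For all \(p \neq \ell\), the characteristic polynomial of \(\Frob_p\) on \(\sigma^\IH_\psi\) is that of
\[ B_{p,\psi} = p^{q/2} \, \spin(c_p(\psi_0)) \otimes \bigotimes_{i \geq 1} \spin^{u_i(\psi)}(c_p(\psi_i)). \]
\end{prop}
\begin{proof}
Insert Lemma \ref{lem:isog} and \eqref{eq:stable} in Theorem \ref{thm:Morel_stable}.
Write \(t_0 = t(c_p(\psi_0)^j)\) and \(t_i^\pm = t^\pm(c_p(\psi_i)^j)\).
The element \(s_{J_i}\) acts by \(\pm 1\) on the factor \(\spin^\pm\) belonging to \(\psi_i\).
As in \eqref{eq:psipart}, the contribution of \(\psi\) is therefore \((-1)^q p^{jq/2} \kappa(\psi) \, c(\psi)(f)\) times
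\[ 2^{-r} t_0 \prod_{i=1}^r \big( t_i^+ + t_i^- + u_i(\psi) (t_i^+ - t_i^-) \big) = t_0 \prod_{i=1}^r t_i^{u_i(\psi)}. \]
If \(d_i\) is even, then \(J_i\) is a union of pairs of consecutive indices, so \(u_i(\psi) = \kappa(\psi_i) \prod_{k \neq i} \epsilon_{ik}\).
Since \(\epsilon_{ik} = 1\) when \(d_i \equiv d_k \bmod 2\), this gives \((-1)^q \kappa(\psi) = \eta(\psi)\).
So the trace is \(\sum_\psi \eta(\psi) \tr(B_{p,\psi}^j) \, c(\psi)(f)\).

First choose \(p\) so that the finitely many Hecke characters occurring in cohomology or among the \(c(\psi)\) remain distinct away from \(p\).
We can then isolate each of them with \(f\).
By purity, eigenvalues of \(\Frob_p\) in different degrees are distinct and cannot cancel.
Linear independence of the sequences \(j \mapsto a^j\) shows that only the \(c(\psi)\) occur, with the stated eigenvalues and parity.
The \(c(\psi)\) are distinct away from any one prime, so the same argument now applies to every \(p \neq \ell\).
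\end{proof}

\section{Spin Galois representations}

\subsection{Monodromy in conductor one}

\begin{lemm} \label{lem:conn}
The Zariski closure \(\Gamma\) of the image of a representation of conductor one is connected.
Two semisimple representations of conductor one whose traces at almost every \(\Frob_p\) agree up to sign are isomorphic.
\end{lemm}
\begin{proof}
Every algebraic representation of \(\Gamma\) yields a Galois representation of conductor one.
Apply this to the regular representation of \(\Gamma/\Gamma^0\).
A crystalline representation with finite image is unramified, so \(\Gamma/\Gamma^0\) is trivial by Minkowski's theorem.

For the second assertion take the group \(\Gamma\) of the direct sum, with characters \(a\) and \(b\).
By Chebotarev's theorem \((a-b)(a+b)\) vanishes on the irreducible variety \(\Gamma\), so one factor vanishes.
Evaluating at the identity shows that \(a = b\).
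\end{proof}

\subsection{Construction of the lift}

Let \(\psi = \pi[d]\) be simple of dimension \(N>1\), and write \(v = v(\psi)\) and \(c_p = c_p(\psi)\).
(For \(N=1\) we take \(\rho_\psi = 1\).)
We start from two semisimple representations of conductor one.

The first is a morphism \(\bar\rho: \GalQ \to \SO_N(\Qlb)\) such that \(\bar\rho(\Frob_p)\) has the characteristic polynomial of \(\Std(c_p)\) for all \(p \neq \ell\).
It is the sum of \(d\) Tate twists of the representation attached to \(\pi\) in \cite[Theorem 4.2]{CH}.
It is orthogonal by \cite[Corollary 1.3]{BC} if \(d\) is odd, and because it has the form \(W \oplus W^\vee\) if \(d\) is even.
It lands in \(\SO_N\) by Lemma \ref{lem:conn}.
For even \(N\), its Hodge--Tate weights are the elements of \(\pm \tau(\psi)\).

The second, \(\sigma\), comes from Proposition \ref{pro:sigma}.
For odd \(N\) let \(\sigma = \sigma^\IH_\psi\).
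For \(N = 4m\) let \(\sigma = \chi_\ell^{m^2} \sigma^\IH_{[1] \oplus \psi}\) and
\[ u = u_1([1] \oplus \psi) = (-1)^m \epsilon(1/2,\pi). \]
To treat both cases together, put \(t^+ = t^- = t\), \(u = +\) and \(\theta = \mathrm{id}\) for odd \(N\).
Then \(\tr \sigma(\Frob_p) = p^{v/2} t^u(c_p)\) for all \(p \neq \ell\).

\begin{prop} \label{pro:rho}
There is a semisimple \(\rho_\psi: \GalQ \to \GSpin_N(\Qlb)\) of conductor one, with spinor norm \(\chi_\ell^{-v}\), having the following property.
For every \(p \neq \ell\), the class of \(x_p = p^{-v/2} \rho_\psi(\Frob_p)^{\mathrm{ss}}\) is \(\pm c_p\), and it is \(c_p\) unless \(t^u(c_p) = 0 \neq t^{-u}(c_p)\).
\end{prop}
\begin{proof}
Let \(\Gamma \subset \SO_N \times \GL_1 \times \GL(\sigma)\) be the Zariski closure of the image of \((\bar\rho, \chi_\ell^{-v}, \sigma)\).
It is reductive, and connected by Lemma \ref{lem:conn}.
Let \(\widetilde\Gamma\) be the identity component of its preimage in \(\GSpin_N \times \GL(\sigma)\).
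The map \(\widetilde\Gamma \to \Gamma\) is an isogeny, so the pairs \((g,y) \in \widetilde\Gamma\) lying above Frobenius elements are Zariski dense.
For such a pair, \(p^{-v/2} g^{\mathrm{ss}}\) has the same image as \(c_p\) in \(\Std\), so it is conjugate to \(\pm c_p\) or \(\pm \theta(c_p)\).
Hence the function
\[ (\tr y - t^+(g)) (\tr y - t^-(g)) (\tr y + t^+(g)) (\tr y + t^-(g)) \]
vanishes on the irreducible variety \(\widetilde\Gamma\).
One factor vanishes identically, and the last two are non-zero at the identity.
After replacing \(\bar\rho\) by \(\theta \circ \bar\rho\) if necessary, we have
\begin{equation} \label{eq:key}
\tr y = t^u(g) \quad \text{on } \widetilde\Gamma.
\end{equation}
In particular \((-1,1) \notin \widetilde\Gamma\), so \(\widetilde\Gamma \to \Gamma\) is an isomorphism.
Define \(\rho_\psi\) as the composite \(\GalQ \to \Gamma \simeq \widetilde\Gamma \to \GSpin_N\).
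It is semisimple of conductor one, because it factors algebraically through \(\Gamma\).

Fix \(p \neq \ell\).
By \eqref{eq:key} we have \(t^u(x_p) = t^u(c_p)\).
Suppose that \(x_p\) is conjugate to \(z \theta(c_p)\) with \(z = \pm 1\).
Then \(t^u(c_p) = t^u(x_p) = z\, t^{-u}(c_p)\), whence
\[ t^{-u}(x_p) = z\, t^u(c_p) = t^{-u}(c_p). \]
So \(x_p\) is conjugate to \(c_p\) by \S\ref{sec:spin}.
The remaining possibility is that \(x_p\) is conjugate to \(-c_p\) and not to \(c_p\).
This forces \(t^u(c_p) = 0\) and \(t^{-u}(c_p) \neq 0\).
\end{proof}

\begin{prop} \label{pro:unique}
Let \(\bar\rho_\psi\) be the projection of \(\rho_\psi\) to \(\SO_N\).
\begin{enumerate}
\item A semisimple morphism to \(\SO_N\) having the same semisimple Frobenius classes as \(\bar\rho_\psi\) at almost all primes is conjugate to \(\bar\rho_\psi\).
\item The lifts of \(\bar\rho_\psi\) of conductor one are the \(\chi_\ell^k \rho_\psi\) for \(k \in \Z\).
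\item A semisimple morphism to \(\GSpin_N\) having the same semisimple Frobenius classes as \(\rho_\psi\) at almost all primes is conjugate to \(\rho_\psi\).
\end{enumerate}
\end{prop}
\begin{proof}
Isomorphic semisimple orthogonal representations are conjugate under \(\mathrm{O}_N\).
For the first point we thus only have to exclude that \(N\) is even and that \(\theta \circ \bar\rho_\psi\) has the same Frobenius classes as \(\bar\rho_\psi\).
In that case \(\spin^+ \circ \rho_\psi \simeq \spin^- \circ \rho_\psi\) by Lemma \ref{lem:conn}.
But \(t^+ - t^- = s \prod (1-z_i^{-1})\) does not vanish on the Hodge--Tate cocharacter, since \(0\) is not a Hodge--Tate weight of \(\bar\rho_\psi\).

Two lifts of conductor one differ by a character of conductor one, which is a power of \(\chi_\ell\).
This is the second point.
In the third, the two morphisms become isomorphic in every linear representation.
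So both have conductor one and the same spinor norm, and the first two points apply.
\end{proof}

These two propositions prove the first part of Theorem \ref{thm:Gal}, and the second part for odd \(N\).

\subsection{The tensor product decomposition}

\begin{proof}[Proof of Theorem \ref{thm:IH}]
The representations \(\sigma^\IH_\psi\) and \(\sigma_\psi\) are semisimple of conductor one.
By Propositions \ref{pro:sigma} and \ref{pro:rho}, their Frobenius traces agree up to sign.
They are isomorphic by Lemma \ref{lem:conn}.
\end{proof}

\section{Compactly supported Euler characteristics}

Apart from \S\ref{sec:good}, this section is independent of the previous three.

\subsection{An algebra of parabolic inductions}

Consider families \(F = (F_{n,h})_{0 \leq h \leq n}\), where \(F_{n,h}\) maps \(\Z^h\) to virtual admissible representations of \(\GL_h(\A_f)\) and is alternating for the dot action of \(\mathfrak{S}_h\).
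Such a function is determined by its values at dominant weights.
The index \(n\) only serves to assign to the argument \(\lambda\) the coordinates \(x_i = \lambda_i + n+1-i\).
Define a product by
\[ (FG)_{n,h}(\lambda) = \sum_{k=0}^h \sum_{w} \sgn(w) \ind \big( F_{n,k}((w \cdot \lambda)_{\leq k}) \otimes G_{n-k,h-k}((w \cdot \lambda)_{>k}) \big), \]
where \(w\) runs over \((\mathfrak{S}_k \times \mathfrak{S}_{h-k}) \backslash \mathfrak{S}_h\).
In words, the coordinates are distributed between \(F\) and \(G\) in all possible ways.
By transitivity of induction this is an associative unital ring, with degree \(h\) additive under products.

It acts on families \(\Phi = (\Phi_n)\) of alternating functions from weights of \(\GSp_{2n}\) to virtual representations of \(\GSp_{2n}(\A_f) \times \GalQ\), by
\[ (F\Phi)_n(\lambda) = \sum_{h=0}^n \sum_w \sgn(w) \ind \big( F_{n,h}((w \cdot \lambda)_{\mathrm{lin}}) \otimes \Phi_{n-h}((w \cdot \lambda)_{\mathrm{her}}) \big). \]
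Here \(w\) runs over the Kostant representatives for \(\GL_h \times \GSp_{2(n-h)}\).
We regard \(e_c\), \(e_\IH\) and the ordinary Euler characteristic \(e\) as such families.
Both formulas are modelled on Kostant's theorem: for a parabolic subgroup \(\Pbf = \Mbf \Nbf\),
\begin{equation} \label{eq:Kostant}
R\Gamma(\operatorname{Lie} \Nbf, V_\lambda) \simeq \bigoplus_w V^\Mbf_{w \cdot \lambda}[-l(w)].
\end{equation}

A \emph{block} is a set \(B\) of one or two integers.
Let \(X_B\) be the family whose value at a dominant \(\lambda\) is \(e_{(2)}(\lambda)\) if the set of coordinates of \(\lambda\) is \(B\), and zero otherwise.

To compute monomials in the \(X_B\) we use normalized induction.
It makes the invariant distributions on the groups \(\GL_h(\A_f)\), \(h \geq 0\), into a commutative ring, whose product is dual to the constant term \(f \mapsto f_\Mbf\).
Below, \(|\cdot|_f\) is the norm on \(\A_f^\times\).
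For a dominant \(\lambda \in \Z^h\) put \(y_i = \lambda_i + h - i\) and, for \(i<j\),
\[ \alpha_i = e_{(2)}(y_i-1) |\cdot|_f^{-3/2}, \quad \beta_i = e_{(2)}(y_i) |\cdot|_f^{-1/2}, \quad \omega_{ij} = e_{(2)}(y_i-1,y_j) \, |{\det}|_f^{-1}. \]

\begin{lemm} \label{lem:monomial}
The monomial \(X_{B_1} \cdots X_{B_r}\) vanishes at \(\lambda\) unless the blocks partition the coordinates of \(\lambda\).
If they do, its value twisted by \(|{\det}|_f^{-h/2}\) is the product of
\begin{itemize}
\item the sign of the permutation that lists \(B_1, \dots, B_r\), each in decreasing order,
\item \(\omega_{ij}\) for each pair \(\{x_i > x_j\}\),
\item \(\beta_i\) or \(\alpha_i\) for each singleton \(\{x_i\}\), according as an even or odd number of singletons follow it.
\end{itemize}
In particular, if \(B\) is a pair then \(X_B\) commutes with every \(X_{B'}\).
\end{lemm}
\begin{proof}
Consider a block of size \(k\) followed by \(a\) coordinates, and let \(\mu\) be \(y_i\) or \((y_i-1,y_j)\) accordingly.
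Taking the modulus character and the twist into account, it contributes \(e_{(2)}(\mu - a) \, |{\det}|_f^{-a-k/2}\).
Now \(e_{(2)}(\mu-a) = e_{(2)}(\mu) \, |{\det}|_f^a\) if \(a\) is even.
For \(k=2\) this also holds for odd \(a\), because the virtual representation \(\sum (-1)^i \Lambda^i(\mathfrak{sl}_2/\mathfrak{so}_2)\) of \(\mathrm{O}(2)\) is unchanged by tensoring with the determinant.
\end{proof}

\subsection{General linear groups: a Pfaffian}

We form the locally symmetric spaces of \(\GL_h\) using \(\mathrm{O}(h) \R_{>0}\).
Let \(E_{n,h}(\lambda)\) be their Euler characteristic with coefficients in \(V_\lambda\), with \(E_{n,0} = 1\).
Let \(C_{n,h}(\lambda)\) be the compactly supported one, with \(C_{n,0} = 0\).
The face of the Borel--Serre compactification \cite{BS} attached to \(\Pbf = \Mbf \Nbf\) is induced from a bundle of compact nilmanifolds over the space for \(\Mbf\).
The cohomology of the fibres is \eqref{eq:Kostant}, by van Est's theorem.
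Adding the compactly supported Euler characteristics of all faces gives
\begin{equation} \label{eq:BS}
E = 1 + C + C^2 + \dots = (1-C)^{-1}.
\end{equation}

\begin{theo}[{Goresky--Kottwitz--MacPherson \cite[Theorem 7.14.B]{GKM}, in the form \cite[Theorem 1.6.6]{Mor10}}] \label{thm:GKM}
For \(h>0\), the trace of \(f\) on \(C_{n,h}(\lambda)\) is
\[ \sum_{a+2b=h} \frac{(-1)^{a+b-1}}{a! \, b!} \sum_\gamma \chi(\Mbf_\gamma) \, |D(\gamma)|^{1/2} \tr(\gamma \mid V_\lambda) \, O_\gamma(f_\Mbf). \]
Here \(\Mbf = \GL_1^a \times \GL_2^b\), and \(\gamma\) runs over the semisimple classes of \(\Mbf(\Q)\) that are elliptic in \(\Mbf(\R)\).
Moreover \(D(\gamma) = \det(1 - \operatorname{Ad} \gamma \mid \mathfrak{gl}_h/\operatorname{Lie} \Mbf)\), and \(O_\gamma\) is the orbital integral on \(\Mbf(\A_f)\).
The constant \(\chi(\Mbf_\gamma)\) is the volume-normalized Euler characteristic of the centralizer, which is multiplicative in products of groups.
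\end{theo}

\begin{prop} \label{pro:product}
We have \(1 - C = \prod_B (1-X_B)\), the product being over all blocks, ordered by decreasing mean.
\end{prop}

Only finitely many factors matter at a given weight, and ties in the order are harmless by Lemma \ref{lem:monomial}.

\begin{proof}
We use three identities for Pfaffians over a commutative ring, describing a skew matrix by its entries with \(i<j\).
First,
\begin{equation} \label{eq:Pf1}
\Pf(A+A') = \sum_{|S| \text{ even}} \sgn(S,S^c) \Pf(A_S) \Pf(A'_{S^c}).
\end{equation}
Second, for \(a\) even, de Bruijn's formula \cite{dB,Ste} states that
\begin{equation} \label{eq:Pf2}
\sum_{t_1 > \dots > t_a} \det(\phi_i(t_j)) = \Pf \Big( \sum_{t > t'} \big( \phi_i(t) \phi_j(t') - \phi_j(t) \phi_i(t') \big) \Big).
\end{equation}
For \(a\) odd it holds after adding an index \(0\) with entries \(\sum_t \phi_j(t)\).
Third,
\begin{equation} \label{eq:Pf3}
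\Pf(\alpha_i \beta_j) = \alpha_1 \beta_2 \alpha_3 \beta_4 \cdots.
\end{equation}
To see this, treat the entries as indeterminates and subtract \(\alpha_1/\alpha_2\) times the second row and column from the first.
Only the entry \(\alpha_1 \beta_2\) survives in the first row, and one concludes by induction.

Write \(\bar C(y) = C_{n,h}(\lambda) \, |{\det}|_f^{-h/2}\).
By the product formula, this twist multiplies the term of \(\gamma\) in Theorem \ref{thm:GKM} by the real number \(|\det \gamma|^{h/2}\).
Let \(\gamma = (t_1,\dots,t_a,\gamma_1,\dots,\gamma_b)\), and list its eigenvalues in this order as \(z_1,\dots,z_h\).
Let \(\Delta\) be the product of the \(z_i - z_j\) over the \(i<j\) that belong to different factors of \(\Mbf\).
Then
\[ |\det \gamma|^{h/2} |D(\gamma)|^{1/2} = |\Delta| \prod_i |t_i|^{1/2} \prod_k |\det \gamma_k|. \]
The eigenvalues of each \(\gamma_k\) are complex conjugate, so \(|\Delta| = \Delta \prod_{i<j} \sgn(t_i-t_j)\).
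Weyl's character formula and Laplace's expansion of \(\det(z_j^{y_i})\) give
\[ \Delta \tr(\gamma \mid V_\lambda) = \sum \pm \det(t_j^{y_i})_{i \in S} \prod_k \tr(\gamma_k \mid V_{(y_{i_k}-1,\,y_{j_k})}). \]
The sum is over decompositions of \(\{1,\dots,h\}\) into a set \(S\) of size \(a\) and a sequence of pairs \(i_k<j_k\), with the sign of the corresponding permutation.

Put \(\phi_i(t) = \chi(\GL_1) |t|^{1/2} t^{y_i} O_t\) for \(t \in \Q^\times\).
Let \(R_{ij}\) be the term \(\Mbf = \GL_2\) of the formula for \(\bar C(y_i,y_j)\).
The factor \(1/a!\) lets us order the \(t_i\), and \(1/b!\) lets us forget the order of the pairs.
We obtain
\[ -\bar C(y) = \sum_{|S^c| \text{ even}} \sgn(S,S^c) \, (-1)^{|S|} \Big( \sum_{t_1 > \dots > t_{|S|}} \det(\phi_i(t_j))_{i \in S} \Big) \Pf(-R_{S^c}). \]
All sums are finite on any given test function.
By \eqref{eq:Pf2} and \eqref{eq:Pf1} the right side is a Pfaffian, whose entries are given by the same formula for \(h=2\) and \(h=1\):
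\begin{equation} \label{eq:Pfaffian}
-\bar C(y_1,\dots,y_h) = \Pf \big( -\bar C(y_i,y_j) \big).
\end{equation}
If \(h\) is odd there is an extra index \(0\), with entries \(-\bar C(y_j) = -\beta_j\).

On a compactified modular curve, the underived direct image of a local system differs from its extension by zero by the unipotent invariants at the cusps.
Together with the Eichler--Shimura isomorphism this gives
\[ C_{n,2}(\mu) = e_{(2)}(\mu) - \ind(e_{(2)}(\mu_1) \otimes e_{(2)}(\mu_2)), \quad \text{that is,} \quad -\bar C(y_i,y_j) = \alpha_i \beta_j - \omega_{ij}. \]
The entries with index \(0\) have the same form, with \(\alpha_0 = -1\) and \(\omega_{0j} = 0\).
Expand \eqref{eq:Pfaffian} by \eqref{eq:Pf1} and \eqref{eq:Pf3}.
We get one term for each partition of the coordinates into \(a\) singletons and \(b\) pairs.
By Lemma \ref{lem:monomial}, it is \((-1)^{a+b}\) times the twisted value of the corresponding monomial, with singletons in decreasing order.
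This is the expansion of \(\prod_B (1-X_B)\).
\end{proof}

\subsection{Weight truncation}

Let \(\Gbf = \GSp_{2n}\).
A standard parabolic subgroup \(\Pbf = \Mbf \Nbf\) corresponds to integers \(0 < n_1 < \dots < n_r \leq n\).
We have \(\Mbf = \Lbf \times \GSp_{2(n-n_r)}\), where \(\Lbf\) is a product of general linear groups.
Let \(R_\Pbf\) be the complex \eqref{eq:Kostant}.
Let \(R_\Pbf^-\) be the sum of those of its terms whose coordinates satisfy \(x_1 + \dots + x_{n_i} < 0\) for all \(i\).

Let \(K\) and \(K' \subset K \cap gKg^{-1}\) be principal congruence subgroups of levels at least \(3\) and prime to \(p \neq \ell\), where \(g \in \Gbf(\A_f^p)\).
The associated Hecke correspondence acts on \(K\)-invariants by \(\sum_{k \in K/K'} kg\).
Choose all representatives of \(\Pbf(\A_f) \backslash \Gbf(\A_f)/K\) and \(\Pbf(\A_f) \backslash \Gbf(\A_f)/K'\) in \(\Gbf(\widehat\Z)\).
They normalize \(K\) and \(K'\), so the levels that they induce on \(\Mbf\) are principal.
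In particular these levels are products of a level for \(\Lbf\) and one for \(\GSp_{2(n-n_r)}\).

\begin{theo}[{Morel \cite[Proposition 5.1.5 and Théorème 5.2.2]{Mor08}}] \label{thm:Morel_trunc}
In the Grothendieck group of cohomological correspondences over \(\mathbb{F}_p\), the intersection complex of \(V_\lambda\) with its Hecke correspondence equals \(\sum_\Pbf (-1)^r (\mathcal{L}_\Pbf, u_\Pbf)\), where:
\begin{itemize}
\item The complex \(\mathcal{L}_\Pbf\) is a sum indexed by \(\Pbf(\A_f) \backslash \Gbf(\A_f)/K\).
Each term is the direct image, from the Siegel variety of genus \(n-n_r\), of the automorphic complex attached to the cohomology of the locally symmetric space of \(\Lbf\) with coefficients in \(R_\Pbf^-\).
\item The \((g_2,g_1)\) entry of \(u_\Pbf\) is a sum over the \(g' \in \Pbf(\A_f) \backslash \Gbf(\A_f)/K'\) with \(g'g \in p_1 g_1 K\) and \(g' \in p_2 g_2 K\) for some \(p_1,p_2 \in \Pbf(\A_f)\).
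The summand is the Hecke correspondence for \(\Mbf\) defined by \((p_1,p_2)\), multiplied by the index of \(\Nbf(\A_f) \cap g' K' g'^{-1}\) in \(\Nbf(\A_f) \cap g' K g'^{-1}\).
\end{itemize}
The same holds for \(j_! \Fcal(V_\lambda)\), with \(R_\Pbf\) in place of \(R_\Pbf^-\).
\end{theo}

These are the middle and the extreme case of Morel's theorem on weighted complexes.
She lists the connected components of the locally symmetric space of \(\Lbf\) separately, and we have grouped them.

For a family \(F\), let \([F]_-\) agree with \(F\) where the sum of the coordinates is negative and vanish elsewhere.
Since \(E-1\) has no term of degree zero, there is a unique \(U\) such that
\begin{equation} \label{eq:U}
U = 1 - [U (E-1)]_-.
\end{equation}

\begin{coro} \label{cor:trunc}
We have \(e_\IH = U e\) and \(e_c = E^{-1} e\).
\end{coro}
\begin{proof}
Let \(\pi\) be an admissible representation of \(\Mbf(\A_f)\).
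A vector \(\varphi \in (\ind \pi)^K\) is determined by its values at the representatives \(g_1\).
The Hecke operator sends it to \(g_2 \mapsto \sum_{k \in K/K'} \varphi(g_2 k g)\).
Group the \(k\) according to the double coset \(g'\) of \(g_2 k\).
Each group is an orbit of \(\Pbf(\A_f) \cap g_2 K g_2^{-1}\).
Summing over its part in \(\Nbf\), which acts trivially, gives the index in Theorem \ref{thm:Morel_trunc}.
Summing over its image in \(\Mbf\) gives the Hecke operator defined by \((p_1,p_2)\).
So \(u_\Pbf\) acts in cohomology as the Hecke operator of an induced representation.

The levels on \(\Mbf\) are products, so the Künneth formula applies to the inducing representation.
The term \(w\) of \eqref{eq:Kostant} contributes \(\sgn(w)\) times the tensor product of the Euler characteristic of \(\Lbf\) in weight \((w \cdot \lambda)_{\mathrm{lin}}\) with \(e(n-n_r, (w \cdot \lambda)_{\mathrm{her}})\).
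The parabolic subgroups with a given \(r\) therefore contribute \((-1)^r (E-1)^r e\) in the untruncated case.
In the truncated case they contribute \((-1)^r U_r e\), where \(U_0 = 1\) and \(U_r = [U_{r-1} (E-1)]_-\).
We have \(\sum (-1)^r (E-1)^r = E^{-1}\) and \(\sum (-1)^r U_r = U\).

Thus, for each Hecke operator, both identities hold for its traces against \(\Frob_p\) for almost all \(p\).
We conclude by \S\ref{sec:good} and Chebotarev's theorem.
\end{proof}

\subsection{Cutting the product}

\begin{proof}[Proof of Theorem \ref{thm:Hc}]
By \eqref{eq:BS} and Proposition \ref{pro:product} we have \(E^{-1} = D_+ D_0 D_-\), where the three factors collect the blocks of positive, zero and negative mean.
The family \(D_- E = (D_+ D_0)^{-1}\) vanishes where the sum of the coordinates is negative, whereas \([D_-]_- = D_- - 1\).
So \(D_-\) satisfies \eqref{eq:U}, and \(U = D_-\).
Corollary \ref{cor:trunc} gives
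\[ e_c = D_+ D_0 D_- e = D_+ D_0 \, e_\IH. \]
The coordinates of a dominant weight of \(\GSp_{2n}\) have distinct non-zero absolute values, so blocks of mean zero act by zero.
Hence
\[ e_c = \prod_{B \text{ of positive mean}} (1-X_B) \cdot e_\IH. \]
Expand the product.
By Lemma \ref{lem:monomial} we may move the pairs to the right of the singletons, and order them by decreasing largest element.
The singletons are positive and decreasing, and a pair \(\{x > x'\}\) has positive mean exactly when \(x > |x'|\).
The terms with \(a\) singletons and \(b\) pairs are therefore indexed by \(W(a,b,n)\), and have the sign \((-1)^{a+b} \sgn(w)\).
\end{proof}

\section{Complements}

The formula for the Euler characteristic is now proved.
It remains to treat the second part of Theorem \ref{thm:Gal} in even dimension.

\subsection{The other half-spin representation}

Let \(\psi = \pi[d]\) be simple of dimension \(4m\), with \(\tau(\psi) = (w_1 > \dots > w_{2m})\).
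We keep the notation of Proposition \ref{pro:rho}.
Call \(p \neq \ell\) \emph{exceptional} for \(\psi\) if \(x_p\) is not conjugate to \(c_p\), or equivalently if \(t^{-u}(x_p) \neq t^{-u}(c_p)\).

\begin{lemm} \label{lem:flip}
There is no exceptional prime if \(d\) is odd and \(w_{2i-1} > w_{2i}+1\) for some \(i\), nor if \(d\) is even and \(m\) is odd.
\end{lemm}
\begin{proof}
Fix \(p\).
It suffices to find a parameter for a symplectic group in which \(\psi\) has the sign \(-u\), and whose other terms have non-zero traces at \(p\) in their spin or half-spin representations.
Indeed, \(p\) is not exceptional for those terms.
Comparing Theorem \ref{thm:IH} with Proposition \ref{pro:sigma} then gives \(t^{-u}(x_p) = t^{-u}(c_p)\).

For large even \(k\) there is a level one cusp form of weight \(k\) vanishing to order exactly \(p\) at infinity.
So some eigenform of weight \(k\) has \(a_p \neq 0\); let \(\pi^{(k)}\) be its automorphic representation.
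We use the lifts \(\mathrm{Sym}^2\) and \(\otimes\) in level one \cite[Propositions 4.9 and 4.10]{CR}.
Their spin and half-spin traces at \(p\) are the normalized \(a_p\), up to sign.

In the first case take \([1] \oplus \psi \oplus (\pi^{(k+2w)} \otimes \pi^{(k)})[1]\), with \(w = w_{2i}+1\) and \(k\) large.
This inserts the entry \(k+w-1\) before \(w_1\), and the entry \(w\) before \(w_{2i}\).
Now \(m+1\) entries of \(\tau(\psi)\) have even position, and all the signs \(\epsilon_{ij}\) are \(1\).
So \(\psi\) has the sign \((-1)^{m+1} = -u\).

In the second case take \((\mathrm{Sym}^2 \pi^{(k)})[1] \oplus \psi\), with \(k\) large.
The number of even positions is still \(m\).
The infinitesimal character of \(\pi\) has an odd number \(2m/d\) of positive eigenvalues, so the root number changes sign by \eqref{eq:root}.
\end{proof}

The next proof uses congruences in the manner of \cite{DS,Tay}, with a norm in the role of the Hasse invariant.
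The use of a definite group to reach the second half-spin representation is taken from \cite[\S 6]{Tai25}.

\begin{lemm} \label{lem:congr}
There is no exceptional prime if \(m=1\) or \(m\) is even.
\end{lemm}
\begin{proof}
It suffices to find a semisimple \(\sigma'\), unramified outside \(\ell\), with \(\tr \sigma'(\Frob_p) = p^{m/2} t^{-u}(c_p)\) for all \(p \neq \ell\).
Indeed, comparing traces then gives \(\sigma \otimes \sigma' \simeq (\spin^+ \otimes \spin^-) \circ \rho_\psi\).
So the summand \(\sigma'\) of \(\sigma^\vee \otimes \sigma \otimes \sigma'\) has conductor one, and Lemma \ref{lem:conn} gives \(\sigma' \simeq \spin^{-u} \circ \rho_\psi\).

For \(m=1\) the adjoint group is \(\PGL_2^2\), and the half-spin representations are the two standard ones.
Then \(\sigma'\) is \(1 \oplus \chi_\ell^{-1}\) or a Tate twist of the representation attached by Deligne to an elliptic eigenform.

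For even \(m\), let \(\Hbf\) be the adjoint group of the special orthogonal group of an even unimodular lattice of rank \(4m\).
It is compact at infinity and split at all primes.
Its stable trace formula is \eqref{eq:STF}, up to the signs of the terms.
By \eqref{eq:stable}, every Hecke character of level one and infinitesimal character \(\tau'\) is thus some \(c(\psi')\) with \(\psi' \in \Psi(\SO_{4m},\tau')\), and every simple \(\psi'\) occurs.

For a dominant weight \(\mu\), let \(L_\mu\) be the lattice of sections of the corresponding line bundle on the flag scheme of \(\Hbf_{\Z_\ell}\).
For an \(\Hbf(\Z_\ell)\)-module \(L\), the level one automorphic forms with values in \(L\) form a module \(\Mcal(L) = \bigoplus_i L^{\Gamma_i}\), for finitely many finite groups \(\Gamma_i\).
The Hecke algebra \(\mathbb{T}\) away from \(\ell\), with coefficients in \(\Z_\ell\), acts on it.
Let \(\ell^e\) be the \(\ell\)-part of \(\prod |\Gamma_i|\), and let \(\lambda = \tau(\psi) - \rho\).

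Fix \(a > e\), and a section \(s \in L_{2\rho}\) that is non-zero modulo \(\ell\).
Let \(b\) be the order of \(\Hbf(\Z/\ell^a)\), and put \(\lambda' = \lambda + 2b\rho\).
The product of the \(b\) translates of \(s\) is an invariant element of \(L_{2b\rho}/\ell^a\).
Multiplication by it embeds \(L_\lambda/\ell^a\) equivariantly in \(L_{\lambda'}/\ell^a\), because the flag variety over \(\mathbb{F}_\ell\) is integral.
So \(\Mcal(L_\lambda)/\ell^a\) embeds in \(\Mcal(L_{\lambda'}/\ell^a)\).
The cokernel of \(\Mcal(L_{\lambda'}) \to \Mcal(L_{\lambda'}/\ell^a)\) embeds in \(\bigoplus H^1(\Gamma_i,L_{\lambda'})\), and is killed by \(\ell^e\).
Hence \(c(\psi)\) modulo \(\ell^{a-e}\) factors through the image \(\mathbb{T}'\) of \(\mathbb{T}\) in \(\mathrm{End}\, \Mcal(L_{\lambda'})\).
The ring \(\mathbb{T}'\) is reduced, and finite flat over \(\Z_\ell\).

Let \(T_p \in \mathbb{T}\) have Satake transform \(p^{m/2} t^{-u}\); it is an integral power of \(p\) times a minuscule double coset.
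The entries of \(\lambda'+\rho\) differ by at least \(3\).
So every term of every \(\psi' \in \Psi(\SO_{4m},\lambda'+\rho)\) has \(d=1\), and has no exceptional prime by Lemma \ref{lem:flip}.
Applying \(\spin^{-u}\) to the product of their morphisms \(\rho_{\psi'_i}\) gives a representation with trace \(c(\psi')(T_p)\) at every \(\Frob_p\), \(p \neq \ell\).

By Chebotarev's theorem, these traces form a continuous pseudocharacter of dimension \(2^{2m-1}\) with values in \(\mathbb{T}'\), sending \(\Frob_p\) to \(T_p\).
Compose it with \(c(\psi)\) modulo \(\ell^{a-e}\), and let \(a\) tend to infinity.
The limit is a continuous pseudocharacter with value \(c(\psi)(T_p)\) at \(\Frob_p\).
It is the trace of the required \(\sigma'\) by \cite[Theorem 1]{Tay}.
\end{proof}

The two lemmas cover all simple parameters of even dimension that are not bad.
This completes the proof of Theorem \ref{thm:Gal}.

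\subsection{Siegel modular forms}

\begin{coro}[{\cite[Theorem 2]{Tai25}}]
Let \(F\) be a cuspidal Siegel eigenform of level one and weight \(k_1 \geq \dots \geq k_n \geq n+1\), with unitarily normalized Satake parameters \(c_p(F)\) in \(\Spin_{2n+1}\).
Put \(w = \sum k_i - n(n+1)/2\).
There is a semisimple \(\rho_F: \GalQ \to \GSpin_{2n+1}(\Qlb)\) of conductor one such that \(\rho_F(\Frob_p)^{\mathrm{ss}}\) is conjugate to \(p^{w/2} c_p(F)\) for all \(p \neq \ell\).
It has the uniqueness properties of Proposition \ref{pro:unique}.
\end{coro}
\begin{proof}
The form \(F\) generates a holomorphic discrete series \(\delta\) in some \(L_\psi\).
By Theorem \ref{thm:Arthur} and Proposition \ref{pro:stable}, we have \(\langle \cdot,\delta \rangle|_{\Scal_\psi} = \epsilon_\psi\) and \(c(F) = c(\psi)\).
By \eqref{eq:pairing}, the first condition says that \(u_i(\psi) = 1\) for all \(i \geq 1\).

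Suppose that some \(\psi_i\) is bad.
Then \(J_i\) is a union of an odd number of pairs of consecutive indices, so \(|J_i \cap 2\Z|\) is odd.
Let \(d_j\) be even, and let \(w'>0\) be an eigenvalue of the infinitesimal character of \(\pi_j\).
Since \(w' \pm \frac{1}{2} \in \tau(\psi_j)\), an even number of elements of \(\tau(\psi_i)\) exceed \(w'\).
As \(d_i\) is odd, an even number of eigenvalues for \(\pi_i\) exceed \(w'\), and \eqref{eq:root} gives \(\epsilon_{ij} = 1\).
Thus \(u_i(\psi) = -1\), a contradiction.

So the second part of Theorem \ref{thm:Gal} applies to every \(\psi_i\).
Let \(\rho_F\) be the image of \((\rho_{\psi_i})_i\) in \(\GSpin_{2n+1}\), twisted by \(\chi_\ell^{(\sum v(\psi_i) - w)/2}\).
The exponent is an integer because \(\sum k_i\) is even.
The proof of Proposition \ref{pro:unique} applies unchanged.
\end{proof}

\end{document}
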